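\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heat operators and harmonic functions]{A short proof that heat operators fix $L^p$ harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecil and Hall proved that, on a complete manifold with Ricci curvature bounded from below, the heat operator fixes harmonic functions and increases subharmonic functions that are in $L^p$ of a heat kernel measure for some $p>1$. We give a short proof of their theorem, including the final time and subharmonic functions of either sign. Its main step is to multiply by a cutoff function and complete a square. It needs no Gaussian bounds, volume estimates, mean value inequality or exit times. The same argument gives their theorem for subelliptic operators on Lie groups.
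\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A diffusion operator $L$ on a connected manifold $M$ determines both a class of harmonic functions and a way of averaging. If $\mu_t(x,y)$ is the heat kernel of $L$ with respect to a reference measure $\lambda$, the averages are taken over the \textit{heat kernel measures} $\mu_t^x(dy)=\mu_t(x,y)\lambda(dy)$, with $\mu_0^x=\delta_x$. They define the \textit{heat operator} $P_t=e^{tL}$,
\[
P_tf(x)=\int_M f(y)\,\mu_t^x(dy).
\]
When $f\geq0$ we allow the value $+\infty$. One would like to know when a harmonic function equals its own average.

For the Laplace--Beltrami operator, Cecil and Hall gave the following answer \cite[Theorem 1.2]{CH}. The purpose of this article is to prove it more simply.

\begin{theorem}\label{t.riem}
Let $M$ be a complete connected Riemannian manifold with $\operatorname{Ric}\geq-K$, $K\geq0$, and let $L=\frac12\Delta$. Let $f\in L^p(M,\mu_T^o)$, where $o\in M$, $T>0$ and $1<p<\infty$.
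\begin{enumerate}
\item If $f$ is harmonic, then $P_tf(x)=f(x)$ for all $x\in M$ and $0\leq t\leq T$.
\item If $f$ is real-valued, $C^2$ and subharmonic, then $P_tf(x)\geq f(x)$ for all $x\in M$ and $0\leq t\leq T$.
\end{enumerate}
In both cases the integral defining $P_tf(x)$ converges absolutely.
\end{theorem}

The proof also yields their result for Lie groups \cite[Theorem 1.6]{CH}, and their norm inequality in both settings \cite[Corollary 1.4 and Theorem 1.6]{CH}.

\begin{theorem}\label{t.lie}
Let $M=G$ be a connected Lie group and $L=\frac12\sum_{k=1}^m\widetilde Y_k^2$, where the left-invariant vector fields $\widetilde Y_k$ generate the Lie algebra of $G$. If $Lf=0$ and $f\in L^p(G,\mu_T^o)$ with $1<p<\infty$, then $P_tf(x)$ converges absolutely and equals $f(x)$ for all $x\in G$ and $0\leq t<T$.
\end{theorem}

\begin{corollary}\label{c.norm}
In either setting, let $f\in L^p(M,\mu_T^o)$, $1<p<\infty$, be harmonic, or else $C^2$, non-negative and subharmonic. Then $\|f\|_{L^p(M,\mu_t^o)}$ is a non-decreasing function of $t\in[0,T]$.
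\end{corollary}

The obstacle to writing $\frac{d}{dt}P_tf=P_tLf$ is that $f$ may grow quickly. If we first multiply $f$ by a cutoff $\chi$, an error $\langle\nabla\chi,\nabla f\rangle$ appears, and the hypothesis says nothing directly about $\nabla f$. We therefore cut off $h^p$ instead, where $h$ is positive and subharmonic. Since $p>1$, the function $L(h^p)$ contains a positive gradient term that absorbs the error. To return to $f$, we take $h=1+\epsilon f+O(\epsilon^2)$ and let $\epsilon\downarrow0$.

\begin{remark}
The proof of Theorem \ref{t.riem} in \cite{CH} stops Brownian motion on leaving a large ball, and weighs the supremum of $|f|$ on the ball against the probability of exit. It uses a uniform exit time estimate, the Li--Schoen mean value inequality, the Li--Yau Harnack inequality, Gaussian upper and lower bounds, and volume comparison, with a separate argument for $t=T$. Earlier, Driver \& Gordina \cite[Proposition 1.8]{DGo} treated harmonic functions on unimodular Lie groups, as an application of their integrated Harnack inequality and their bounds on logarithmic derivatives of the heat kernel. For square-integrable holomorphic functions on complex Lie groups, see Driver \& Gross \cite[Lemma 5.2]{DGr}.

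In the proof below, the only geometric input for $x=o$ is the Laplacian comparison theorem. For $x\neq o$ we also quote Wang's Harnack inequality, once, to move the integrability hypothesis from $o$ to $x$. That step applies to arbitrary functions and does not involve harmonicity.
\end{remark}

\begin{remark}
The individual devices are classical. Absorbing a cross term by the convexity of a $p$th power is the Caccioppoli argument behind Yau's $L^p$ Liouville theorem \cite{Yau}, used for the heat equation by Li \cite{Li}. There, $L^p$ refers to the volume measure. Cutoffs with controlled Laplacian are studied by G\"uneysu \cite{Gu}, and smoothing the distance on a Lie group by convolution goes back at least to Hulanicki \cite{Hu}. The point here is that these devices, with the semigroup law and the linearization in $\epsilon$, remove the need for pointwise estimates on $f$.
\end{remark}

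\section{A general monotonicity result}\label{s.2}

We treat the two settings together. On a Riemannian manifold, $\lambda$ is the volume measure and $\nabla$ is the gradient. On a Lie group, $\lambda$ is a right Haar measure and $\nabla u=(\widetilde Y_1u,\dots,\widetilde Y_mu)$. In both cases
\begin{equation}\label{e.parts}
\int_M\psi\,Lu\,d\lambda=-\frac12\int_M\langle\nabla\psi,\nabla u\rangle\,d\lambda,\qquad\psi\in C_c^\infty(M).
\end{equation}
We use only the basic properties of the heat kernel (see \cite[Chapters 7 and 8]{Gr} and \cite[Section 3]{DGS}). It is smooth and strictly positive for $t>0$, and it solves the heat equation in each space variable. Moreover $P_t1\leq1$, $P_sP_t=P_{s+t}$ on non-negative functions, and $P_tu\to u$ pointwise as $t\downarrow0$ for $u\in C_c(M)$.

\begin{definition}
An admissible exhaustion is a locally Lipschitz function $\rho:M\to[0,\infty)$ with compact sublevel sets such that, for some constant $C$, we have $|\nabla\rho|\leq C$ almost everywhere and $L\rho\leq C$ on $\{\rho>1\}$ in the sense of distributions.
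\end{definition}

\begin{theorem}\label{t.mono}
Suppose $M$ has an admissible exhaustion. Let $g=h^p$, where $1<p<\infty$ and $h\in C^2(M)$ satisfies $h>0$ and $Lh\geq0$. If $P_Tg(o)<\infty$ for some $T>0$ and $o\in M$, then $t\mapsto P_tg(x)$ is non-decreasing on $[0,\infty)$ for every $x\in M$.
\end{theorem}

\begin{proof}
Let $\theta=\zeta^2$, where $\zeta$ is smooth and non-increasing, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $n\geq1$ put $\chi_n=\theta(\rho/n)$. These functions have compact support and increase to $1$. Since $\theta'\leq0$, and $\chi_n=1$ on $\{\rho<2\}$, there is a constant $C_1$ independent of $n$ such that
\[
|\nabla\chi_n|\leq\frac{C_1}{n}\sqrt{\chi_n},\qquad
L\chi_n=\frac{\theta'(\rho/n)}{n}L\rho+\frac{\theta''(\rho/n)}{2n^2}|\nabla\rho|^2\geq-\frac{C_1}{n}.
\]
(On $\{\rho>1\}$ the distribution $L\rho$ is bounded above, hence a Radon measure. So (\ref{e.parts}) with $u=\rho$ extends by mollification to Lipschitz $\psi$ with compact support there. This justifies the chain rule above and the product rule below.)

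Put $a=(p-1)/(2p)>0$. As $Lh\geq0$,
\[
Lg\geq\tfrac12p(p-1)h^{p-2}|\nabla h|^2=a|\nabla g|^2/g.
\]
Writing $w=\sqrt{\chi_n}\,|\nabla g|/g$ and completing the square in $w$, we obtain
\begin{equation}\label{e.key}
\begin{split}
L(\chi_ng)&=\chi_nLg+\langle\nabla\chi_n,\nabla g\rangle+gL\chi_n\\
&\geq\Big(aw^2-\frac{C_1}{n}w-\frac{C_1}{n}\Big)g\geq-\frac{C_2}{n}\,g,
\end{split}
\end{equation}
where $C_2=C_1+C_1^2/(4a)$. Because $\chi_ng$ has compact support, we may differentiate under the integral sign and pair (\ref{e.key}) with the heat kernel. For $s>0$ this gives
\[
\frac{d}{ds}P_s(\chi_ng)(x)=\int_M\chi_n(y)g(y)\,L_y\mu_s(x,y)\,\lambda(dy)\geq-\frac{C_2}{n}P_sg(x).
\]
Therefore, for $0\leq t\leq T/2$,
\begin{equation}\label{e.int}
P_tg(x)\geq P_t(\chi_ng)(x)\geq\chi_n(x)g(x)-\frac{C_2}{n}\int_0^{T/2}P_sg(x)\,ds.
\end{equation}

The last integral is finite for almost every $x$. Indeed, the semigroup law and Tonelli's theorem give
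\[
\int_M\int_0^{T/2}\mu_{T-s}(o,x)\,P_sg(x)\,ds\,\lambda(dx)=\frac T2\,P_Tg(o)<\infty,
\]
and for each $x$ the factor $\mu_{T-s}(o,x)$ has a positive minimum over $s\in[0,T/2]$.

Letting $n\to\infty$ in (\ref{e.int}), we find that $P_tg\geq g$ almost everywhere for $0\leq t\leq T/2$. Applying $P_s$ with $s>0$ gives $P_{s+t}g\geq P_sg$ \textit{everywhere}. This proves monotonicity on $(0,\infty)$. It extends to time $0$ because, for any $x$ and all large $n$,
\[
\lim_{s\downarrow0}P_sg(x)\geq\lim_{s\downarrow0}P_s(\chi_ng)(x)=g(x).\qedhere
\]
\end{proof}

\begin{remark}\label{r.one}
The choice $h=1$ recovers stochastic completeness, $P_t1=1$.
\end{remark}

\section{Harmonic and Subharmonic Functions}

We now remove the power $p$ and the positivity assumption from Theorem \ref{t.mono}, and then turn to the two examples.

\subsection{Diffusion Operators with an Admissible Exhaustion}

\begin{theorem}\label{t.gen}
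Suppose $M$ has an admissible exhaustion. Let $f\in C^2(M)\cap L^p(M,\mu_T^x)$ for some $x\in M$, $T>0$ and $1<p<\infty$.
\begin{enumerate}
\item If $f$ is real-valued and $Lf\geq0$, then $f\in L^1(M,\mu_t^x)$ and $P_tf(x)\geq f(x)$ for $0\leq t\leq T$.
\item If $Lf=0$, then $f\in L^1(M,\mu_t^x)$ and $P_tf(x)=f(x)$ for $0\leq t\leq T$.
\item If $Lf=0$, or if $f\geq0$ and $Lf\geq0$, then $t\mapsto P_t(|f|^p)(x)$ is non-decreasing on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The smooth function $\sigma(r)=r+\sqrt{1+r^2}$ is positive, increasing and convex, with $\sigma(0)=\sigma'(0)=1$ and $\sigma(r)\leq1+2|r|$. So for each $\epsilon>0$, Theorem \ref{t.mono} applies to $h=\sigma(\epsilon f)$, with $o=x$. Set
\[
f_\epsilon=\frac{\sigma(\epsilon f)^p-1}{p\epsilon}.
\]
Since $\sigma^p$ is convex, these difference quotients decrease to $f$ as $\epsilon\downarrow0$. Each is bounded below, and Theorem \ref{t.mono} and Remark \ref{r.one} give
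\[
f(x)\leq f_\epsilon(x)\leq P_tf_\epsilon(x)\leq P_Tf_\epsilon(x)<\infty,\qquad 0\leq t\leq T.
\]
By monotone convergence, $f\in L^1(M,\mu_t^x)$ and $P_tf(x)\geq f(x)$.

(2) Apply (1) to $\pm\operatorname{Re}f$ and $\pm\operatorname{Im}f$.

(3) In both cases $h=(\epsilon+|f|^2)^{1/2}$ satisfies $Lh\geq0$, by convexity and the chain rule. Apply Theorem \ref{t.mono} to $h$, and let $\epsilon\downarrow0$ using dominated convergence.
\end{proof}

\subsection{Riemannian Manifolds with a Lower Ricci Bound}

Let $M$ be as in Theorem \ref{t.riem}, with dimension $D$ and distance $d$. We quote two standard facts. The first is the Laplacian comparison theorem \cite[Chapter I, \S1]{SY}: the function $\rho=d(o,\cdot)$ satisfies
\begin{equation}\label{e.comp}
\Delta\rho\leq\frac{D-1}{\rho}+\sqrt{(D-1)K}
\end{equation}
on $M\setminus\{o\}$ in the sense of distributions. The second is Wang's Harnack inequality (\cite{Wang}; see also \cite[Eq.~(5)]{BGL}): for Borel $u\geq0$ and $\alpha>1$,
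\begin{equation}\label{e.wang}
\big(P_Tu(x)\big)^\alpha\leq P_T(u^\alpha)(o)\,\exp\left(\frac{\alpha\,d(x,o)^2}{2(\alpha-1)}\cdot\frac{K}{1-e^{-KT}}\right),
\end{equation}
where the last fraction means $1/T$ if $K=0$.

\begin{proof}[Proof of Theorem \ref{t.riem}]
The function $\rho$ is $1$-Lipschitz, and its sublevel sets are compact by completeness. By (\ref{e.comp}) it is an admissible exhaustion. Fix $1<q<p$. Taking $u=|f|^q$ and $\alpha=p/q$ in (\ref{e.wang}) shows that $f\in L^q(M,\mu_T^x)$ for every $x$. Now apply Theorem \ref{t.gen} with exponent $q$.
\end{proof}

\subsection{Subelliptic Operators on Lie Groups}

Let $G$ and $L$ be as in Theorem \ref{t.lie}. To change the base point we use the local parabolic Harnack inequality, which goes back to Bony \cite{Bony}; see \cite[Section III.2]{VSC} and \cite[Section 3]{DGS}. It says that, given $x,o\in G$ and $0<t<T$, there is a constant $C$ such that $u(t,x)\leq Cu(T,o)$ for every positive solution of $\partial_su=Lu$ on $(0,\infty)\times G$. In particular,
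\begin{equation}\label{e.bony}
\mu_t(x,y)\leq C\mu_T(o,y)\qquad\text{for all }y\in G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.lie}]
Write $|z|$ for the distance from the identity to $z$ in a left-invariant Riemannian metric, and $dz$ for a left Haar measure. Choose $0\leq\psi\in C_c^\infty(G)$ with $\int\psi\,dz=1$, and put $\rho(x)=\int_G|xz|\,\psi(z)\,dz$. Left invariance gives
\[
\rho(xy)-|x|=\int_G\big(|xz|-|x|\big)\,\psi(y^{-1}z)\,dz,\qquad\big||xz|-|x|\big|\leq|z|.
\]
Thus $\rho$ is smooth and $\rho(x)-|x|$ is bounded, so $\rho$ has compact sublevel sets. Setting $y=\exp(sY_k)$ and differentiating at $s=0$ shows that $\widetilde Y_k\rho$ and $\widetilde Y_k^2\rho$ are bounded on $G$. Hence $\rho$ is an admissible exhaustion.

For $x\in G$ and $0<t<T$, (\ref{e.bony}) gives $f\in L^p(G,\mu_t^x)$. Apply Theorem \ref{t.gen}(2) with $t$ in place of $T$. The case $t=0$ is trivial.
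\end{proof}

Both examples have now been shown to have admissible exhaustions, so Corollary \ref{c.norm} is Theorem \ref{t.gen}(3) with $x=o$.

\appendix
\section{The criterion for general diffusions}

Cecil and Hall derive their two theorems from a criterion for general diffusions \cite[Theorem 3.5]{CH}. Nothing above depends on it. For completeness we note that their stopping time proof of it can also be shortened, because uniform integrability is not needed.

Let $X$ be a non-explosive diffusion on $M$ with generator $L$, and let $P_tf(x)=\mathbb E_x[f(X_t)]$. Let $d$ be a metric for the topology of $M$ whose closed balls $B(x,r)$ are compact. Assume there are $\delta,\epsilon,t_1>0$ such that $\mathbb P_y(d(y,X_s)\leq\delta)\geq\epsilon$ for all $y$ and all $s<t_1$. Put $a_n(t,x)=\mathbb P_x(|d(x,X_t)-n|\leq\delta)$.

\begin{proposition}
Let $f\in C^2(M)$ be real-valued and $t_0,T>0$. Suppose that for every $x$,
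\begin{enumerate}
\item[(A)] $P_t|f|(x)<\infty$ for $t<T$;
\item[(B)] $a_n(t,x)\sup_{B(x,n)}|f|\to0$ as $n\to\infty$, for $t<t_0$.
\end{enumerate}
If $Lf\geq0$, then $P_tf\geq f$ for $t<T$, with equality if $Lf=0$. If $Lf=0$, or if $f\geq0$ and $Lf\geq0$, then $P_t(|f|^p)$ is non-decreasing in $t$ for each $1\leq p<\infty$.
\end{proposition}

The hypotheses in \cite{CH} have $|f|^{1+\eta}$ in (A) and $a_n^{1/(1+\eta)}$ in (B), for some $\eta=\eta(x)>0$, so they imply these.

\begin{proof}
Suppose $Lf\geq0$. Let $t<\min(t_0,t_1,T)$, and let $\tau_n$ be the exit time from $B(x,n)$. Since $d(x,X_{\tau_n})=n$ when $\tau_n<\infty$, the strong Markov property gives $a_n(t,x)\geq\epsilon\,\mathbb P_x(\tau_n\leq t)$. The process $f(X_{s\wedge\tau_n})$ is a bounded submartingale, so
\[
f(x)\leq\mathbb E_x\big[f(X_t)1_{\{\tau_n>t\}}\big]+\epsilon^{-1}a_n(t,x)\sup_{B(x,n)}|f|.
\]
By (A) and (B), the right side tends to $P_tf(x)$. Thus $P_tf\geq f$ for these $t$, and then for all $t<T$ by the semigroup law, (A) and Fubini's theorem. If $Lf=0$, the same holds for $-f$. In the two cases of the last assertion, we obtain $|f|\leq P_t|f|$ for $t<T$. Jensen's inequality gives $|f|^p\leq P_t(|f|^p)$, and applying $P_s$ finishes the proof.
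\end{proof}

\end{document}
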